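# A short proof of the rigidity of the pants graph of a nonorientable surface

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stukow and Szepietowski proved that every automorphism of the pants graph of a nonorientable surface of negative Euler characteristic is induced by a homeomorphism. We give a short proof by induction on the number of crosscaps, starting from the holed sphere. Only one-sided curves have to be recognised in the graph, and no rigidity theorem for curve complexes of nonorientable surfaces is used.

## 1. Introduction

Write $S_{g,b}$ and $N_{g,b}$ for the compact connected orientable and nonorientable surfaces of genus $g$ with $b$ boundary components, and put $N_{0,b}=S_{0,b}$. Let $\mathrm{Mod}(N)$ be the group of isotopy classes of all homeomorphisms of $N$, with the boundary not fixed. It acts on the pants graph $P(N)$ and on the curve complex $\mathrm{Curv}(N)$, giving homomorphisms
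$$\theta\colon \mathrm{Mod}(N)\to\mathrm{Aut}\,P(N),\qquad \eta\colon \mathrm{Mod}(N)\to\mathrm{Aut}\,\mathrm{Curv}(N).$$

**Theorem** (Stukow–Szepietowski [SS, Theorem 1.4]). *Let $N$ be nonorientable with $\chi(N)<0$. Then $\theta$ is surjective and $\ker\theta=\ker\eta$. This kernel is trivial if $\chi(N)\le-2$. It is $(\mathbb Z/2)^2$ for $N_{1,2}$, and $\mathbb Z/2$ for $N_{2,1}$ and $N_{3,0}$.*

**Previous work.** The orientable analogue is due to Margalit [Ma]. To my knowledge the only earlier proof of the Theorem is that of [SS]. It follows Margalit's strategy and has two stages.

1. Every curve is reconstructed from $P(N)$. This requires classifying triangles and marked Farey and fan subgraphs, and then analysing alternating, 2-tight and tame circuits of length up to seven [SS, §§4–7].
2. Rigidity of $\mathrm{Curv}(N)$ is applied. This is due to Atalan and Korkmaz [AK] for $g+b\ge5$ and to Szepietowski [Sz] for $N_{1,3}$. The surfaces $N_{2,2}$, $N_{3,1}$ and $N_{4,0}$ need a further argument [SS, §9].

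**What is new.** The proof below removes the second stage and most of the first.

- The types of moves are read off from the components of vertex links (Lemma 1).
- The induction runs on pants graphs themselves, so only one-sided curves need to be reconstructed. A count does this (Proposition 5), and no circuits are classified.
- The remaining vertices are handled by a short argument with Dehn twists (§5, Step 3).

The only rigidity inputs concern holed spheres and the Farey graph. The surjectivity of $\eta$ is neither used nor reproved.

**Borrowed ideas.** Following a curve along an edge by means of a short cycle comes from [Ma]. The configurations in Lemma 4(b) and (c) appear in [SS]. Patching homeomorphisms defined on complements of one-sided curves is the scheme used for curve complexes in [AK] and [SS, §9]. Lemma 6 is also known from those papers, and we prove it directly.

## 2. Background

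A *curve* is an isotopy class of simple closed curves that bound neither a disc nor a Möbius band and are not boundary parallel. Distinct curves *cross* if they cannot be made disjoint. A *pants decomposition* is a set of disjoint curves cutting the surface into pairs of pants.

The vertices of $P(N)$ are the pants decompositions, and its edges are the moves listed below. The *support* of a move is the component, other than pairs of pants, of the surface cut along the unchanged curves. The descriptions of the curves in the supports are standard [Sc, PP].

- **Types 1 and 2.** In $S_{1,1}$, respectively $S_{0,4}$, replace a curve by one meeting it once, respectively twice. The pants graph of either surface is the Farey graph.
- **Type 3.** The surface $N_{1,2}$ contains exactly two curves. They are one-sided and meet once. The move exchanges them.
- **Type 4.** The surface $N_{2,1}$ contains one two-sided curve $\alpha$. Its one-sided curves are $\mu_k=T_\alpha^k\mu_0$ for $k\in\mathbb Z$, where $T_\alpha$ is a Dehn twist, and each meets $\alpha$ once. Its pants decompositions are $\{\alpha\}$ and the pairs $\{\mu_k,\mu_{k+1}\}$. An *up move* replaces $\alpha$ by such a pair, and a *down move* is the inverse.

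Thus $P(N_{2,1})$ is a *fan*: the cone, with apex $\{\alpha\}$, over a bi-infinite path of type 3 edges.

Besides elementary surface topology, we use the following published results.

**(C)** The pants graph of a connected surface with $\chi<0$ is connected [HT, HLS, PP].

**(R)** For $n\ge5$, every automorphism of $\mathrm{Curv}(S_{0,n})$ is induced by a homeomorphism [Ko, Lu]. So is every automorphism of the Farey graphs $P(S_{0,4})$ and $P(S_{1,1})$ [Lu, Lemma 3.1].

**(K)** On a connected orientable surface with $\chi\le-2$ and nonempty boundary, the only nontrivial mapping classes fixing every curve are the hyperelliptic involutions of $S_{0,4}$ and $S_{1,2}$ (see [Lu, §1]). Together with the identity, these act simply transitively on the boundary components.

**(S)** The surface $N_{3,0}$ has a unique one-sided curve $\omega$ with orientable complement, and every two-sided curve is disjoint from $\omega$ [Sc].

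For a set $\nu$ of disjoint curves, let $P_\nu$ be the subgraph spanned by the vertices containing $\nu$. If $\beta$ is one-sided, let $N_\beta$ be the complement of an open Möbius neighbourhood of $\beta$, and let $\partial_\beta$ be the new boundary component. Then $N_\beta$ is connected, $\chi(N_\beta)=\chi(N)$, and $P_\beta=P(N_\beta)$.

Cutting along $\beta$ identifies its stabiliser in $\mathrm{Mod}(N)$ with the stabiliser of $\partial_\beta$ in $\mathrm{Mod}(N_\beta)$. Here one uses that a homeomorphism of the boundary of a Möbius band extends over the band, uniquely up to isotopy [Ep].

## 3. Links, spheres and kernels

The *link* of a vertex $X$ is the subgraph spanned by its neighbours. For two-sided $\alpha\in X$, let $L(X,\alpha)$ be spanned by the neighbours not containing $\alpha$. This is the link of a vertex in a Farey graph or of the apex in a fan. It is therefore a bi-infinite path, on which $T_\alpha$ acts by a nontrivial translation. We call it a *line with centre $X$*.

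**Lemma 1.**

*(a) The lines with centre $X$ are exactly the infinite components of the link of $X$.*

*(b) Automorphisms of $P(N)$ preserve each of the following classes of moves: type 1 or 2; type 3; up; down.*

*(c) Two lines with infinitely many common vertices have the same centre.*

*Proof.* (a) Let $Y\in L(X,\alpha)$. A move from $Y$ that introduces $\alpha$ must remove the curves of $Y\setminus X$, since they cross $\alpha$. These are one two-sided curve or two one-sided curves, so the move removes nothing else. Hence $X$ is the only neighbour of $Y$ containing $\alpha$, and $L(X,\alpha)$ is a component of the link. The neighbours of $X$ lying on none of its lines arise from type 3 moves and down moves, and there are finitely many of these.

(b) By (a), automorphisms preserve the property that a move $X\to Y$ removes a two-sided curve. This holds in both directions for types 1 and 2, in neither direction for type 3, and only in the up direction for type 4.

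(c) Any three vertices of $L(X,\alpha)$ have intersection $X\setminus\{\alpha\}$. So both centres lie in the Farey graph or fan $P_{X\setminus\{\alpha\}}$ and have infinitely many common neighbours there. In these graphs, distinct vertices have only finitely many common neighbours. ∎

The base of our induction is the genus zero case of Margalit's theorem. We include its short derivation from (R).

**Lemma 2.** *For $n\ge4$, every automorphism $A$ of $P(S_{0,n})$ is induced by a homeomorphism.*

*Proof.* By (R) we may assume $n\ge5$. Lemma 1(a) gives bijections $A_X\colon X\to AX$ with $A(L(X,\alpha))=L(AX,A_X\alpha)$. Let $X\to Y$ be a move removing $\gamma$, and let $\alpha,\alpha'\in X\cap Y$. We claim that
$$\alpha=\alpha'\iff \operatorname{dist}\big(L(X,\alpha),L(Y,\alpha')\big)\le2 .$$

If $\alpha\ne\alpha'$, each vertex of the first line has three curves lying in no vertex of the second: $\gamma$, $\alpha'$, and the replacement of $\alpha$. So the distance is at least 3.

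If $\alpha=\alpha'$, cut along $X\setminus\{\alpha,\gamma\}$. Apart from pairs of pants, we get two copies of $S_{0,4}$ or one copy of $S_{0,5}$. In the first case $XY$ lies in a square of commuting moves. In the second it lies in the standard pentagon, whose curves each surround two consecutive holes out of five cyclically arranged holes. Deleting $X$ and $Y$ from this cycle leaves a path of length at most 2 between the lines. This proves the claim.

For $\alpha\in X\cap Y$, both $A_X\alpha$ and $A_Y\alpha$ lie in $AX\cap AY$, so the claim shows that they are equal. By (C), applied to the two sides of $\alpha$, the graph $P_\alpha$ is connected. Hence $A_X\alpha$ does not depend on $X$. The resulting map of curves induces $A$, preserves disjointness, and has an inverse obtained in the same way from $A^{-1}$. Now apply (R). ∎

**Lemma 3.** *Let $N$ be nonorientable with $\chi(N)<0$.*

*(a) $\ker\theta=\ker\eta$.*

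*(b) Suppose $\chi(N)\le-2$, and let $\nu$ be a possibly empty set of disjoint one-sided curves. If $f\in\mathrm{Mod}(N)$ fixes each curve of $\nu$ and each vertex of $P_\nu$, then $f=1$.*

*Proof.* Any single curve of a pants decomposition can be removed by a move that keeps the others. So every set of disjoint curves is the intersection of the vertices containing it. This gives (a).

In (b), it also shows that $f$ fixes every curve disjoint from $\nu$. Enlarge $\nu$ by one-sided curves until its complement is orientable. Now $\nu\neq\emptyset$, so on this complement $f$ fixes every curve and preserves a boundary component. By (K) it is trivial there, and hence $f=1$. ∎

## 4. One-sided curves

In §§4–5 let $N=N_{g,b}$, with $g\ge1$ and $\chi(N)\le-2$.

For a one-sided curve $\beta\in X$, exactly one type 3 move from $X$ removes $\beta$. Call it the *flip* of $\beta$. Denote the resulting vertex by $X^\beta$ and its new curve by $\beta_X$. We need two elementary observations.

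**(O1)** *If $\beta,\gamma$ are distinct one-sided curves meeting once, then $\gamma=\beta_X$ for some $X\in P_\beta$.*

Indeed, a regular neighbourhood of $\beta\cup\gamma$ is a copy of $N_{1,2}$. Neither of its boundary circles bounds a disc, because $\beta\neq\gamma$. Cutting it along $\beta$ gives a pair of pants, which we extend to a pants decomposition of $N_\beta$.

**(O2)** Suppose $N_\beta$ is planar. An essential arc $a$ with both ends on $\partial_\beta$ closes up across the Möbius band to a one-sided curve $\hat a\ne\beta$ meeting $\beta$ once. Cutting along $\beta$ recovers the isotopy class of $a$. *Disjoint non-isotopic arcs give distinct curves meeting once.* Indeed, their endpoints are unlinked on $\partial_\beta$, so the two closing segments can be drawn with exactly one crossing.

**Lemma 4.** *Let $X\to Y$ be a move in $P_\beta$, with support $W\subset N_\beta$.*

*(a) If $\partial_\beta\not\subset W$, then $\beta_X=\beta_Y$, and $X^\beta\to Y^\beta$ is a move of the same type and direction.*

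*If $\partial_\beta\subset W$, then $\beta_X\ne\beta_Y$ and one of the following holds.*

*(b) The move has type 2, and $X^\beta$ is joined to $Y^\beta$ by a path with one edge of type 3 and all other edges of type 2.*

*(c) The move has type 3, and $X^\beta,X,Y,Y^\beta$ are consecutive vertices of a line.*

*Proof.* In (a), the move and the flip have disjoint supports, so they commute.

Suppose $\partial_\beta\subset W$. Then $W$ has another boundary component, since otherwise $N_\beta=W$ would have Euler characteristic $-1$. So the move has type 2 or 3. Let $M$ be the union of $W$ and the Möbius band around $\beta$. We work in $P(M)$, keeping all curves outside $M$ unchanged.

For type 3 we have $M=N_{2,1}$. Here $X$ and $Y$ are the two vertices of the fan containing $\beta=\mu_k$. This gives (c), and $\{\beta_X,\beta_Y\}=\{\mu_{k-2},\mu_{k+2}\}$.

For type 2, draw $W$ as a disc bounded by $\partial_\beta$ with three holes in a row. Do this so that the move replaces the round curve about holes 2 and 3 by the round curve about holes 1 and 2. Let $a$ be the chord passing between holes 1 and 2, and $a'$ the parallel chord between holes 2 and 3. Then $\beta_X=\hat a$ and $\beta_Y=\hat a'$.

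By (O2) and (O1), applied in $M$, these two curves are distinct and some type 3 edge of $P(M)$ exchanges them. The complement in $M$ of either curve is $S_{0,4}$. So the ends of this edge are joined to $X^\beta$ and $Y^\beta$ by paths of type 2 edges. ∎

**Proposition 5.** *For every $A\in\mathrm{Aut}\,P(N)$ there is a permutation $\phi$ of the one-sided curves such that $A(P_\beta)=P_{\phi\beta}$ and, for all $X\in P_\beta$,*
$$A(X^\beta)=(AX)^{\phi\beta},\qquad \phi(\beta_X)=(\phi\beta)_{AX}.\tag{1}$$

*Proof.* Since $A$ preserves type 3 edges, the rule $A(X^\beta)=(AX)^{A_X\beta}$ defines a bijection $A_X$ from the one-sided curves of $X$ to those of $AX$. We show that $A_X\beta$ does not depend on $X\in P_\beta$.

By (C) it suffices to consider a move $X\to Y$ in $P_\beta$, and we may assume it is not a down move. Put
$$\sigma=A_X\beta,\qquad \tau=A_Y\beta,\qquad U=A(X^\beta)=(AX)^\sigma,\qquad V=A(Y^\beta)=(AY)^\tau .$$

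In case (c) of Lemma 4, the vertices $U,AX,AY,V$ are consecutive on a line with type 3 edges. In the corresponding copy of $N_{2,1}$ they have the form
$$\{\mu_0,\mu_1\},\ \{\mu_1,\mu_2\},\ \{\mu_2,\mu_3\},\ \{\mu_3,\mu_4\}.$$
Hence $\sigma=\mu_2=\tau$.

In cases (a) and (b), suppose $\sigma\ne\tau$. The move $AX\to AY$ is neither a down move nor the flip of $\sigma$. So $\sigma\in AY$, and therefore $\sigma\in V$. The one-sided curve $\sigma_{AX}$ crosses $\sigma$, so it lies in $U\setminus V$.

If $X\to Y$ is an up move, then so is $U\to V$, by Lemmas 4(a) and 1(b). This is a contradiction, because an up move removes no one-sided curve.

Otherwise we may exchange the roles of $X$ and $Y$, which gives $\tau\in AX$ and $\tau\in U$. Thus $U\setminus V$ contains two distinct one-sided curves, $\tau$ and $\sigma_{AX}$. But by Lemmas 4 and 1(b), some path from $U$ to $V$ has no type 4 edge and at most one type 3 edge. Such a path removes at most one one-sided curve, again a contradiction.

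So $\phi\beta=A_X\beta$ is well defined, and $A(P_\beta)\subset P_{\phi\beta}$. The same construction for $A^{-1}$ gives $\phi^{-1}$ and the reverse inclusion. The first formula in (1) holds by definition. The second follows because flipping $\beta_X$ in $X^\beta$ returns $X$. ∎

Call a one-sided curve $\beta$ *essential* if $N_\beta\cong N_{g-1,b+1}$. The essential curves form one $\mathrm{Mod}(N)$-orbit. For $g=1$ every one-sided curve is essential. For $g\ge2$, a one-sided curve is essential exactly when it is disjoint from another one-sided curve. Hence $\phi$ preserves essential curves.

**Lemma 6.** *Any two essential curves $\beta,\gamma$ are joined by a sequence of essential curves in which consecutive terms meet once if $g=1$, and are disjoint if $g\ge2$.*

*Proof.* Cap off $\partial N$ by discs, and use the mod 2 homology of the resulting closed surface. Let $w$ be the class dual to the first Stiefel–Whitney class, so that $w\cdot x=x\cdot x$ for all $x$. By duality, the complement of an embedded graph is orientable exactly when the graph carries $w$. In particular, for $g\ge2$ a one-sided curve is essential exactly when its class is not $w$.

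Suppose $\beta$ and $\gamma$ meet transversely in $k\ge2$ points. These points cut $\gamma$ into $k$ arcs. Each arc can be closed up by either of two arcs of $\beta$, and exactly one choice is one-sided. This gives one-sided simple closed curves $c_1,\dots,c_k$. Each $c_j$ can be isotoped to meet $\beta$ at most once, and to meet $\gamma$ at most $(k-2)+1$ times.

Some $c_j$ is essential. Otherwise $g\ge2$ and every $[c_j]$ equals $w$, so $[\gamma]=kw+\varepsilon[\beta]$ with $\varepsilon\in\mathbb Z/2$. Intersecting with $\beta$ gives $k=k+\varepsilon$ modulo 2. Then $[\gamma]\in\{0,w\}$, which is impossible. By induction on $k$, we obtain a sequence in which consecutive curves meet at most once.

If $g=1$, no two one-sided curves are disjoint, and we are done. Suppose $g\ge2$ and essential curves $\beta,\gamma$ meet once. Then $\beta\cup\gamma$ does not carry $w$, since $w\cdot[\beta]=1$ would force $w\in\{[\beta],[\gamma]\}$. So some one-sided curve is disjoint from both. It is essential, and we insert it between them. ∎

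## 5. Proof of the Theorem for $\chi(N)\le-2$

By Lemma 3, with $\nu=\emptyset$, both kernels are trivial. We prove surjectivity by induction on $g$ with $\chi$ fixed. The case $g=0$ is Lemma 2. Let $g\ge1$, let $A\in\mathrm{Aut}\,P(N)$, and let $\phi$ be given by Proposition 5.

**Step 1.** *For each essential $\beta$ there is $f_\beta\in\mathrm{Mod}(N)$ that sends $\beta$ to $\phi\beta$ and agrees with $A$ on $P_\beta$.*

After composing $A$ with a mapping class, we may assume $\phi\beta=\beta$. By induction, the restriction of $A$ to $P_\beta=P(N_\beta)$ is induced by a homeomorphism $h$ of $N_\beta$. It suffices to arrange that $h(\partial_\beta)=\partial_\beta$, for then $h$ extends to $N$.

If $N_\beta=S_{0,4}$, compose $h$ with a hyperelliptic involution if necessary, using (K).

Otherwise, suppose $\delta=h^{-1}(\partial_\beta)$ differs from $\partial_\beta$. There is a move $X\to Y$ in $P_\beta$ whose support contains $\delta$ but not $\partial_\beta$:

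- If $g\ge2$, take as support a copy of $N_{1,2}$ surrounding $\delta$ and one crosscap of $N_\beta$.
- If $g=1$, then $b\ge4$. Take a copy of $S_{0,4}$ surrounding $\delta$ and two other components of $\partial N$.

The support of the image move $AX\to AY$ contains $h(\delta)=\partial_\beta$. Lemma 4 now gives $\beta_X=\beta_Y$ and $\beta_{AX}\ne\beta_{AY}$, contradicting (1).

**Step 2.** *All the $f_\beta$ are equal.*

We first show that
$$f_\beta(\gamma)=\phi\gamma\quad\text{for every one-sided curve $\gamma$ meeting $\beta$ at most once.}\tag{2}$$
For $\gamma=\beta$ this is part of Step 1. If $\gamma$ is disjoint from $\beta$, choose $X$ containing both. Then $X$ and $X^\gamma$ lie in $P_\beta$, so each of $f_\beta(\gamma)$ and $\phi\gamma$ is the unique curve of $AX\setminus A(X^\gamma)$. In the remaining case, $\gamma=\beta_X$ for some $X\in P_\beta$ by (O1). Then (1) gives $f_\beta(\gamma)=(\phi\beta)_{AX}=\phi\gamma$.

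Now let $\beta,\gamma$ be consecutive terms of a sequence as in Lemma 6, and put $f=f_\gamma^{-1}f_\beta$. By (2), $f$ fixes $\beta$ and $\gamma$. We must show that $f=1$.

If $g\ge2$, the two curves are disjoint and $f$ fixes every vertex of $P_{\{\beta,\gamma\}}$. So $f=1$ by Lemma 3(b).

If $g=1$, then $N_\beta$ is a disc bounded by $\partial_\beta$ with $b\ge3$ holes, and $\gamma=\hat a$ for an arc $a$. Join the holes to $\partial_\beta$ by disjoint segments missing $a$. Let $a_j$ be the arc bounding a thin neighbourhood of the $j$th hole and its segment. The arcs $a_1,\dots,a_b$ are disjoint, pairwise non-isotopic, and disjoint from $a$.

By (O2), each $\hat a_j$ meets each of $\beta$ and $\gamma$ at most once, so $f$ fixes it by (2). We may therefore represent $f$ on $N_\beta$ by a homeomorphism preserving every $a_j$. These arcs cut $N_\beta$ into a $2b$-gon and $b$ annuli, one around each hole. Since $f$ preserves at least three sides of the polygon, it preserves its orientation and all its sides. Hence $f$ is isotopic to the identity on the polygon, and then on the annuli. So $f=1$.

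**Step 3.** *Conclusion.*

Let $E$ be the set of vertices containing an essential curve, and let $G$ be the group of automorphisms of $P(N)$ fixing $E$ pointwise. By Step 2, $\theta(f_\beta)^{-1}A\in G$. It remains to show that $G$ is trivial.

Let $F\supset E$ be the set of vertices fixed by every element of $G$. The group $\mathrm{Mod}(N)$ preserves $E$, so its image normalises $G$ and preserves $F$. By (C), it suffices to show that if $Y\in F$ and $X\notin E$ is adjacent to $Y$, then $X\in F$.

Two disjoint one-sided curves are both essential, so $X$ has at most one one-sided curve. In particular, $X\to Y$ is not a down move. There are two possibilities.

- The move has type 3. Then $Y$ has exactly one one-sided curve, so $X$ is its only type 3 neighbour. Hence $X\in F$.
- We have $Y\in L(X,\alpha)$ for some $\alpha$. Then the infinitely many vertices $T_\alpha^kY$ of this line all lie in $F$. Each $B\in G$ maps $L(X,\alpha)$ to a line with centre $BX$ containing all of them. By Lemma 1(c), $BX=X$. Hence $X\in F$.

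So $G$ is trivial and $A=\theta(f_\beta)$. ∎

## 6. The three surfaces with $\chi(N)=-1$

Lemma 3(a) gives $\ker\theta=\ker\eta$. We check surjectivity and compute the kernel.

**The surface $N_{1,2}$.** The graph is a single edge. Both curves have a pair of pants as complement, so a homeomorphism exchanges them. The kernel is the stabiliser of one curve. This is the stabiliser of one boundary component in $\mathrm{Mod}(S_{0,3})=\mathrm{Sym}_3\times\mathbb Z/2$, namely $(\mathbb Z/2)^2$.

**The surface $N_{2,1}$.** The automorphism group of the fan is the infinite dihedral group of its line. The twist $T_\alpha$ acts as a unit translation. A symmetry of the pair of pants complementary to $\mu_0\cup\mu_1$ exchanges $\mu_0$ and $\mu_1$, and acts as a reflection. These two elements generate. The kernel consists of the classes fixing both $\mu_0$ and $\mu_1$, and so is the factor $\mathbb Z/2$ of $\mathrm{Mod}(S_{0,3})$.

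**The surface $N_{3,0}$.** There are no type 2 edges. By (S), the type 1 edges form the single Farey graph $P_\omega=P(S_{1,1})$, so every automorphism $A$ preserves $P_\omega$. By (R), after composing with a mapping class, we may assume that $A$ fixes $P_\omega$ pointwise.

By (S), any other vertex containing a two-sided curve is the unique type 3 neighbour of a vertex of $P_\omega$. So it is fixed too.

Each remaining vertex $X$ consists of three one-sided curves. For each $\beta\in X$, the vertex $X$ arises by an up move from a fixed vertex containing $\beta$. The same is then true of $AX$, so $\beta\in AX$. Thus $AX=X$, and $A$ is the identity.

Finally, $\mathrm{Mod}(N_{3,0})=\mathrm{Mod}(S_{1,1})=GL_2(\mathbb Z)$ by (S). The argument just given shows that $\ker\theta$ is the kernel $\{\pm I\}$ of the action on the Farey graph. This completes the proof of the Theorem. ∎

## References

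[AK] F. Atalan and M. Korkmaz, *Automorphisms of curve complexes on nonorientable surfaces*, Groups Geom. Dyn. 8 (2014), 39–68.

[Ep] D. B. A. Epstein, *Curves on 2-manifolds and isotopies*, Acta Math. 115 (1966), 83–107.

[HLS] A. Hatcher, P. Lochak and L. Schneps, *On the Teichmüller tower of mapping class groups*, J. Reine Angew. Math. 521 (2000), 1–24.

[HT] A. Hatcher and W. Thurston, *A presentation for the mapping class group of a closed orientable surface*, Topology 19 (1980), 221–237.

[Ko] M. Korkmaz, *Automorphisms of complexes of curves on punctured spheres and on punctured tori*, Topology Appl. 95 (1999), 85–111.

[Lu] F. Luo, *Automorphisms of the complex of curves*, Topology 39 (2000), 283–298.

[Ma] D. Margalit, *Automorphisms of the pants complex*, Duke Math. J. 121 (2004), 457–479.

[PP] A. Papadopoulos and R. C. Penner, *Hyperbolic metrics, measured foliations and pants decompositions for non-orientable surfaces*, Asian J. Math. 20 (2016), 157–182.

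[Sc] M. Scharlemann, *The complex of curves on non-orientable surfaces*, J. London Math. Soc. (2) 25 (1982), 171–184.

[SS] M. Stukow and B. Szepietowski, *Automorphisms of the pants graph of a nonorientable surface*, arXiv:2507.12613.

[Sz] B. Szepietowski, *A note on the curve complex of the 3-holed projective plane*, arXiv:1907.09042.
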